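\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\norm}[1]{\left\|#1\right\|_2}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Bin}{Bin}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Optimal Low Rank Matrix-valued Chernoff Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

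\begin{abstract}
Let $M$ be a random positive semi-definite matrix of rank at most $r$, with $\norm{M}\le\gamma$ and $\norm{\EE M}\le 1$. Magen and Zouzias bounded, independently of the dimension, the probability that the mean of $t$ copies of $M$ is $\eps$-far from $\EE M$ in the spectral norm. We determine the worst case of this probability up to an absolute constant factor. For all $r$, all $t\ge\gamma\ge5$ and all $0<\eps\le1$ it is of order
\[
\min\big\{1,\ r\gamma\,\Prob{\Bin(t,1/\gamma)\ge(1+\eps)t/\gamma}\big\}.
\]
For general independent summands, under the hypotheses of the intrinsic dimension Bernstein inequality, we show that a diagonal Poisson matrix is exactly extremal for all the functionals $\tr(S-c)_+^3$. The exponent $3$ cannot be lowered. The resulting tail bound improves the known ones by an unbounded factor, and is optimal up to a constant throughout the sub-Gaussian range. As applications we find the number of samples needed for a given confidence, including its second order term, and we sharpen the analysis of matrix multiplication by row sampling.
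\end{abstract}

\section{Introduction}\label{sec:intro}

Many algorithms for large matrices replace a long sum by the average of a few randomly chosen terms. Row sampling for matrix products, regression and low rank approximation all work this way. Their cost is governed by one quantity: the probability that an average of $t$ independent random matrices is far from its expectation.

The tools for bounding this probability are the matrix-valued Chernoff bounds, which originate with Ahlswede and Winter~\cite{AW02}. Their bound carries the dimension of the matrices as a factor. Rudelson and Vershynin~\cite{RV07} removed that factor for samples of rank one, and Magen and Zouzias~\cite[Theorem~1.1]{MZ11} did so for samples of low rank. For a positive semi-definite $M$ with $\norm{M}\le\gamma$, $\norm{\EE M}\le1$ and rank at most $t$, they showed that $t=\Omega(\gamma\log(\gamma/\eps^2)/\eps^2)$ samples give accuracy $\eps$, except with probability $1/\mathrm{poly}(t)$.

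Later work replaced the rank by the trace of the variance. Its setting is a sum $S=X_1+\dots+X_t$ of independent symmetric $n\times n$ matrices such that
\begin{equation}\label{eq:hyp}
\EE X_i=0,\qquad X_i\preceq I\ \text{ a.s.},\qquad V:=\sum_{i=1}^t\EE X_i^2\preceq vI,\qquad \tr V\le dv,
\end{equation}
where $v>0$ and $d\ge1$. Let $h(u)=(1+u)\log(1+u)-u$. Tropp~\cite{Tro12} proved $\Prob{\lmax(S)\ge x}\le ne^{-vh(x/v)}$. Hsu, Kakade and Zhang~\cite{HKZ12}, Minsker~\cite{Min17} and Tropp~\cite[Chapter~7]{Tro15} obtained bounds with the \emph{intrinsic dimension} $d$ in place of $n$. The best such bound that we know is due to Martinez-Taboada and Ramdas~\cite{MR26}: if also $\norm{X_i}\le1$, then
\begin{equation}\label{eq:known}
\Prob{\lmax(S)\ge x}\le\frac{e}{e-1}\,d\,e^{-vh(x/v)}.
\end{equation}
The comparison theorems of~\cite{BvH24,Tro26} are of a different kind. They use the whole covariance structure of $S$, and they involve $n$.

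Ineq.~\eqref{eq:known} comes from exponential moments, and already for $n=1$ these overestimate a tail probability by an unbounded factor. For real random variables this ``missing factor'' was recovered in the work of Eaton~\cite{Eat74}, Talagrand~\cite{Tal95}, Pinelis~\cite{Pin98,Pin14} and Bentkus~\cite{Ben04}. We recover it for matrices, with no dependence on the dimension. Our first theorem gives the low rank Chernoff bound its optimal form. Put
\[
\beta(t,\gamma,\eps):=\Prob{\Bin(t,1/\gamma)\ge(1+\eps)t/\gamma}.
\]

\begin{theorem}\label{thm:lowrank}
Let $t\ge\gamma\ge5$, $0<\eps\le1$ and $r\ge1$, where $t$ and $r$ are integers.
\begin{enumerate}
\item[(i)] Let $M$ be a random positive semi-definite matrix with $\norm{\EE M}\le1$, and with $\norm{M}\le\gamma$ and $\rank M\le r$ almost surely. If $M_1,\dots,M_t$ are i.i.d.\ copies of $M$, then
\[
\Prob{\norm{\frac1t\sum_{i=1}^tM_i-\EE M}\ge\eps}\le C\,r\gamma\,\beta(t,\gamma,\eps),
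\]
where $C$ is an absolute constant. Without the rank assumption, the same holds with $\max\{1,\tr\EE M\}$ in place of $r\gamma$.
\item[(ii)] There is a diagonal $M$ satisfying all the assumptions of (i) for which this probability is at least $\frac25\min\{1,r\gamma\,\beta(t,\gamma,\eps)\}$.
\end{enumerate}
\end{theorem}

Our second theorem needs neither positivity, nor low rank, nor identical distributions, and it loses no constant. For $n=1$ it follows from the work of Bentkus~\cite{Ben04}; see~\cite{Pin14}.

\begin{theorem}\label{thm:poisson}
Assume~\eqref{eq:hyp}, and let $N$ be a Poisson variable with mean $v$. For every $c\in\RR$, the function $f(w)=(w-c)_+^3$ satisfies
\begin{equation}\label{eq:poisson}
\EE\tr\big(f(S)-f(0)I\big)\le d\,\big(\EE f(N-v)-f(0)\big).
\end{equation}
\end{theorem}

By integration over $c$, Ineq.~\eqref{eq:poisson} extends to $(w-c)_+^\alpha$ for $\alpha\ge3$ and to $e^{\theta w}$ for $\theta>0$. To state the tail bound, let $Q_v(k)=\Prob{N\ge k}$ for integers $k$, and extend $Q_v$ to $\RR$ by interpolating $\log Q_v$ linearly.

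\begin{corollary}\label{cor:tail}
Assume~\eqref{eq:hyp}. For every $x>0$,
\[
\Prob{\max_{j\le t}\lmax(X_1+\dots+X_j)\ge x}\ \le\ 10\,d\,Q_v(v+x)\ \le\ 12\,d\,\frac{\sqrt{v+x}}{x}\,e^{-vh(x/v)}.
\]
\end{corollary}

These three statements are proved in the Appendix. Table~\ref{tab} compares them with the earlier bounds.

\begin{remark}[Optimality]\label{rem:opt}
Let $X_i$ be diagonal, with $\lfloor d\rfloor$ independent centered Bernoulli$(v/t)$ entries, and let $t\to\infty$. For integer $d$ this gives equality in~\eqref{eq:poisson} in the limit. For every $d$ the limiting tail probability is at least $0.3\min\{1,d\,\Prob{N\ge v+x}\}$. On the other hand,
\[
Q_v(v+x)\le\Big(2+\frac{x+1}{v}\Big)\Prob{N\ge v+x},
\]
because $\Prob{N=k-1}=\frac kv\Prob{N=k}$. So the first bound of Corollary~\ref{cor:tail}, truncated at $1$, is optimal up to an absolute constant whenever $v\ge\max\{1,x\}$, and whenever $v+x$ is an integer. At the remaining points we prove optimality only up to the displayed factor. Proposition~\ref{prop:limits} shows that two natural strengthenings of Theorem~\ref{thm:poisson} are false.
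\end{remark}

\begin{remark}[The assumptions of Theorem~\ref{thm:lowrank}]
The theorem of~\cite{MZ11} is stated for all symmetric $M$, but its reduction to the positive semi-definite case needs a bound on $\norm{\EE|M|}$. Indeed, the scalar $M=\pm\gamma$ with a fair sign requires $t$ of order $\gamma^2/\eps^2$. Indefinite samples are covered by Corollary~\ref{cor:tail}, applied to $\pm(M_i-\EE M)/(\gamma+1)$. Some lower bound on $\gamma$ is also necessary, since $\beta(t,\gamma,\eps)=0$ when $\gamma<1+\eps$. We have not optimized the value $5$, nor $C$, for which the proof gives $3\cdot10^5$.
\end{remark}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
\emph{Assumptions} & \emph{Failure probability} & \emph{Reference}\\ \hline\hline
Rank $\le t$, $t=\Omega(\gamma\log(\gamma/\eps^2)/\eps^2)$ & $1/\mathrm{poly}(t)$ & \cite{MZ11}\\ \hline
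Rank $\le r$, $t\ge\gamma\ge5$ & $\Theta(\min\{1,r\gamma\beta(t,\gamma,\eps)\})$ at worst & Theorem~\ref{thm:lowrank}\\ \hline\hline
\eqref{eq:hyp} & $n\,e^{-vh(x/v)}$ & \cite{Tro12}\\ \hline
\eqref{eq:hyp}, $\norm{X_i}\le1$ & $1.59\,d\,e^{-vh(x/v)}$ & \cite{MR26}\\ \hline
\eqref{eq:hyp} & $12\,d\,x^{-1}\sqrt{v+x}\;e^{-vh(x/v)}$ & Corollary~\ref{cor:tail}\\ \hline
\end{tabular}
\caption{Bounds for low rank samples (top) and for general independent sums (bottom).}\label{tab}
\end{table}

In place of the Golden--Thompson inequality we use its recent extension by Kumar and Meka~\cite[Theorem~9]{KM26} to functions with a convex second derivative; see Lemma~\ref{lem:KM}. Iterating that inequality in the manner of~\cite{AW02} readily compares $S$ with a scalar sum, at the price of the factor $n$ and of the variance $\sum_i\norm{\EE X_i^2}$ in place of $\norm V$. We claim no novelty for such a comparison. For exponentials, one reaches $\norm V$ through Lieb's concavity theorem~\cite{Tro12}. Our substitute for that theorem is Lemma~\ref{lem:step}~(b), which bounds the effect of a summand in terms of a sum that \emph{already contains it}. Theorem~\ref{thm:lowrank} needs a further idea, because a centered Bernoulli variable is not dominated by one with a larger parameter. We use a geometric mixture of cubes, in which the error made by each term is absorbed by the next.

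In Section~\ref{sec:samples} we determine the number of samples needed for a given confidence. In Section~\ref{sec:mult} we turn to matrix multiplication.

\section{Preliminaries and Definitions}

All matrices are real and all logarithms are natural. We write $\norm A$ for the spectral norm, $A_{(i)}$ for the $i$-th row, and $\sr(A)=\|A\|_{\rm F}^2/\norm A^2$ for the stable rank. The relation $\preceq$ is the semi-definite order, and $a\asymp b$ means that $a/b$ lies between two positive absolute constants. Functions act on symmetric matrices through their eigenvalues, and $A+c$ stands for $A+cI$. Put $w_\pm=\max\{\pm w,0\}$ and
\[
\phi(w)=w_+^3,\qquad \cL f(w)=f(w+1)-f(w)-f'(w).
\]
Then
\begin{equation}\label{eq:Lphi}
\cL\phi(w)=\int_0^1(1-u)\phi''(w+u)\,du=3w_++(1-w_-)_+^3,
\end{equation}
and in particular $\cL\phi$ is convex.

We often use that $\tr(AB)\ge0$ when $A,B\succeq0$. We also need the following facts about a convex differentiable $f:\RR\to\RR$; see~\cite{Car10} for the first two.
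\begin{enumerate}
\item[(F1)] The map $A\mapsto\tr f(A)$ is convex, with gradient $f'(A)$. Hence $\tr f(A+B)\ge\tr f(A)+\tr(f'(A)B)$.
\item[(F2)] $\sum_jf(u_j^\top Au_j)\le\tr f(A)$ for every orthonormal basis $(u_j)$.
\item[(F3)] If $\EE H=0$, then $\EE f(H)\succeq f(0)I$. Indeed, $f(H)\succeq f(0)I+f'(0)H$.
\end{enumerate}
Fact (F3) is what removes the dimension. For the exponential function this device appears in~\cite{HKZ12}.

\section{Applications}

The proofs for this section are in Section~\ref{sec:proofs}.

\subsection{The Number of Samples}\label{sec:samples}

Let $\kappa=\kappa(\gamma,\eps)$ be the relative entropy of Bernoulli$((1+\eps)/\gamma)$ with respect to Bernoulli$(1/\gamma)$. In our range $\kappa\asymp\eps^2/\gamma$, and Ineq.~\eqref{eq:known} shows that $O(\log(r\gamma/\delta)/\kappa)$ samples give failure probability $\delta$. The next theorem locates the threshold up to an additive $O(\gamma/\eps^2)$, uniformly in $r$ and $\delta$.

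\begin{theorem}\label{thm:samples}
Let $t,\gamma,\eps,r$ be as in Theorem~\ref{thm:lowrank}, let $0<\delta\le1/3$, and put $\Lambda=\log(r\gamma/\delta)$. The following hold with an absolute constant $C'$.
\begin{enumerate}
\item[(i)] If $t\kappa\ge\Lambda-\frac12\log\Lambda+C'$, then the probability in Theorem~\ref{thm:lowrank}~(i) is at most $\delta$ for every admissible $M$.
\item[(ii)] If $t\kappa\le\Lambda-\frac12\log\Lambda-C'$, then it exceeds $\delta$ for some admissible $M$.
\end{enumerate}
\end{theorem}

\subsection{Matrix Multiplication}\label{sec:mult}

Magen and Zouzias approximate $A^\top B$ in the spectral norm both by random projections and by row sampling. For projections, the optimal order of the sketch size was found by Cohen, Nelson and Woodruff~\cite{CNW16}. We consider row sampling, with probabilities of the kind used in~\cite{Hsu14,Tro15}.

\begin{theorem}\label{thm:mult}
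Let $A$ and $B$ have the same number of rows, and normalize them so that $\norm A=\norm B=1$. Put $\widetilde r=(\sr(A)+\sr(B))/2$ and $\pi_i=(\norm{A_{(i)}}^2+\norm{B_{(i)}}^2)/(2\widetilde r)$. Draw $t$ i.i.d.\ indices $i$ from $\pi$, and let $\widetilde A$ and $\widetilde B$ have the corresponding rows $A_{(i)}/\sqrt{t\pi_i}$ and $B_{(i)}/\sqrt{t\pi_i}$. Let $0<\eps\le1$.
\begin{enumerate}
\item[(i)] With $z=\eps\sqrt{t/\widetilde r}$,
\[
\Prob{\norm{\widetilde A^\top\widetilde B-A^\top B}\ge\eps}\le\frac{24\,\widetilde r}{z}\exp\Big(-\frac{z^2}{4(1+\eps/3)}\Big).
\]
\item[(ii)] If $B=A$ and $t\ge\widetilde r\ge5$, then this probability is at most $C\widetilde r\,\beta(t,\widetilde r,\eps)$. If moreover $A$ is an identity matrix, then it is at least $\frac25\min\{1,\widetilde r\,\beta(t,\widetilde r,\eps)\}$.
\end{enumerate}
\end{theorem}

So among all matrices of a given integer stable rank, the identity is the hardest to sample, up to a constant factor in the probability. When $A$ has orthonormal columns, part (ii) gives the worst case failure probability of leverage score sampling.

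\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:samples} (The Number of Samples)}

We recall a standard estimate of the binomial tail. Let $p=1/\gamma$, $b_j=\Prob{\Bin(t,p)=j}$ and $k=\lceil(1+\eps)tp\rceil$, so that $k\le3tp\le\frac35t$. Stirling's formula gives $b_k\asymp e^{-t\kappa}/\sqrt{tp}$. For $j\ge k$ the ratio $b_{j+1}/b_j=\frac{(t-j)p}{(j+1)(1-p)}$ is at most $1/(1+\eps)$ and at least $1-O(\eps+\frac{j-k+1}{tp})$. Hence $\beta\le2b_k/\eps$ and $\beta=\Omega(b_k\min\{1/\eps,\sqrt{tp}\})$. Chernoff's bound gives $\beta\le e^{-t\kappa}$. Since $t\kappa\asymp\eps^2tp$, it follows that
\[
\beta(t,\gamma,\eps)\asymp\frac{e^{-t\kappa}}{1+\sqrt{t\kappa}}.
\]
In case (i) we have $t\kappa\ge\Lambda/2$, so $r\gamma\beta=O(e^{-C'}\delta)$. In case (ii) we have $t\kappa\le\Lambda$, so $r\gamma\beta=\Omega(e^{C'}\delta)$. For large $C'$ both claims follow from Theorem~\ref{thm:lowrank}, as $\delta<2/5$. \qed

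\subsection{Proof of Theorem~\ref{thm:mult} (Matrix Multiplication)}

\paragraph{Part (i):} Let $R=A_{(i)}^\top B_{(i)}/\pi_i$ with probability $\pi_i$, and let $M=\left[\begin{smallmatrix}0&R\\R^\top&0\end{smallmatrix}\right]$. Then $\EE R=A^\top B$. The matrix $R$ has rank at most one and norm at most $\widetilde r$, so $\tr M^2\le2\widetilde r^{\,2}$. Moreover,
\[
\EE RR^\top=\sum_{i:\,\pi_i>0}\frac{\norm{B_{(i)}}^2}{\pi_i}A_{(i)}^\top A_{(i)}\preceq2\widetilde r\,I,
\]
and likewise for $\EE R^\top R$. With $L=2\widetilde r$, the matrices $X_j=(M_j-\EE M)/L$ therefore satisfy~\eqref{eq:hyp} with $v=t/L$ and $d=\widetilde r$. The event in question is $\lmax(S)\ge x$, where $x=\eps v$. Apply Corollary~\ref{cor:tail}, together with $\sqrt{v+x}/x\le2/z$ and $h(\eps)\ge\eps^2/(2+2\eps/3)$.

\paragraph{Part (ii):} The matrix $A_{(i)}^\top A_{(i)}/\pi_i$ is positive semi-definite, of rank one and of norm $\widetilde r$, and its mean is $A^\top A$. Apply Theorem~\ref{thm:lowrank}~(i). For $A=I$ it is the matrix constructed in the proof of Theorem~\ref{thm:lowrank}~(ii), with $r=1$. \qed

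\appendix
\section{Appendix}

We begin with the trace inequality of Kumar and Meka. Only the case of $\phi$ is needed, and we include a short proof of it to keep the paper self-contained.

\begin{lemma}[{\cite[Theorem~9]{KM26}}]\label{lem:KM}
Let $A=\sum_ja_jP_j$ and $B=\sum_kb_kP'_k$ be the spectral decompositions of two symmetric matrices. Then
\[
\tr\phi(A+B)\le\sum_{j,k}\phi(a_j+b_k)\tr(P_jP'_k).
\]
\end{lemma}

\begin{proof}
The path $Y_s=(B+s)_+-(s-A)_+$ is continuous and piecewise affine. It equals $0$ for very negative $s$ and $A+B$ for very large $s$. Let $\Pi_s=\sum_{a_j>s}P_j$. Except at finitely many $s$ we have $Y_s'\preceq I-(I-\Pi_s)=\Pi_s$. Also $Y_s\Pi_s=(B+s)_+\Pi_s$. Therefore
\[
\frac{d}{ds}\tr\phi(Y_s)=3\tr\big(Y_s'\,(Y_s)_+^2\big)\le3\tr\big(\Pi_s(Y_s)_+^2\big)\le3\tr(\Pi_sY_s^2)=3\tr\big(\Pi_s(B+s)_+^2\big).
\]
Integrate over $s$, using $\int_{-\infty}^{a}3(b+s)_+^2\,ds=\phi(a+b)$.
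\end{proof}

The weights $\tr(P_jP'_k)$ are non-negative. So any scalar bound $\phi(a+b)\le\sum_l f_l(a)g_l(b)$ that holds on the spectra of $A$ and $B$ gives $\tr\phi(A+B)\le\sum_l\tr(f_l(A)g_l(B))$. This is how we use the lemma.

\subsection*{Proof of Theorem~\ref{thm:poisson}}

The next lemma bounds the effect of one summand in two ways: by the sum before it is added, and by the sum after it is added.

\begin{lemma}\label{lem:step}
Let $H$ be a fixed symmetric matrix. Let $X$ be a random symmetric matrix with $\EE X=0$, with $X\preceq I$ a.s., and with finite $V=\EE X^2$. Put $\Delta=\EE\tr\phi(H+X)-\tr\phi(H)$. Then
\[
\text{(a)}\quad\Delta\le\tr\big(V\,\cL\phi(H)\big),\qquad\qquad
\text{(b)}\quad\Delta\le\tr\big(V\,\EE\cL\phi(H+X)\big).
\]
\end{lemma}

\begin{proof}
(a) Since $\phi''$ is non-decreasing, for $x\le1$ we have
\[
\phi(w+x)-\phi(w)-x\phi'(w)=x^2\int_0^1(1-u)\phi''(w+ux)\,du\le x^2\cL\phi(w).
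\]
Apply Lemma~\ref{lem:KM} and take expectations.

(b) Let $Y=(H+X)_+$ and $Z=(H+X)_-$, so that $YZ=ZY=0$ and $Y$ is bounded. Let $\bar Y,\bar Z\succeq0$ be their expectations, and put $Y_0=Y-\bar Y$ and $Z_0=Z-\bar Z$. Then $H=\bar Y-\bar Z$ and $X=Y_0-Z_0$. Set $\omega=\tr(\bar Y^2\bar Z)$.

Fact (F1) at $\bar Y$ gives $\tr\phi(H)\ge\tr\bar Y^3-3\omega$. Expanding $\tr\phi(H+X)=\tr(\bar Y+Y_0)^3$, we get
\begin{equation}\label{eq:b1}
\Delta\le3\EE\tr(\bar YY_0^2)+\EE\tr Y_0^3+3\omega .
\end{equation}
Next, $\EE Y_0Z_0=-\bar Y\bar Z$, and so $V=\EE Y_0^2+\EE Z_0^2+\bar Y\bar Z+\bar Z\bar Y$. Hence
\begin{equation}\label{eq:b2}
\EE\tr(\bar YY_0^2)\le\tr(V\bar Y)-2\omega .
\end{equation}
Finally, $Y_0-Z=X-\bar Z$, and (F1) at $Y_0$ gives
\[
\tr\phi(X-\bar Z)\ge\tr\phi(Y_0)-3\tr\big(Z(Y_0)_+^2\big)\ge\tr Y_0^3-3\tr(Y_0ZY_0).
\]
Since $Y_0ZY_0=\bar YZ\bar Y$, taking expectations yields
\begin{equation}\label{eq:b3}
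\EE\tr Y_0^3\le\EE\tr\phi(X-\bar Z)+3\omega .
\end{equation}
When \eqref{eq:b2} and \eqref{eq:b3} are substituted into \eqref{eq:b1}, the multiples of $\omega$ cancel:
\[
\Delta\le3\tr(V\bar Y)+\EE\tr\phi(X-\bar Z).
\]
Let $Z'$ be a copy of $Z$ that is independent of $X$. For $x\le1$ and $z\ge0$ we have $(x-z)_+\le x_+(1-z)_+$, and hence $\phi(x-z)\le x^2(1-z)_+^3$. By Jensen's inequality and Lemma~\ref{lem:KM},
\[
\EE\tr\phi(X-\bar Z)\le\EE\tr\phi(X-Z')\le\tr\big(V\,\EE(I-Z)_+^3\big).
\]
By~\eqref{eq:Lphi}, $3Y+(I-Z)_+^3=\cL\phi(H+X)$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $T_a$ be a Poisson variable of mean $a$, minus $a$. For $0\le u\le1$ put $f_u(w)=\EE f(w+T_{(1-u)v})$. Differentiating the Poisson series gives $\partial_uf_u=-v\cL f_u$. The function $f_u$ is a mixture of translates of $\phi$. So Lemma~\ref{lem:step} holds with $f_u$ in place of $\phi$, and $\cL f_u$ is convex.

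Let $\delta_1,\dots,\delta_t$ be independent Bernoulli$(u)$ variables, independent of the $X_i$. Put
\[
S_u=\sum_i\delta_iX_i,\qquad S_u^{(i)}=S_u-\delta_iX_i,\qquad\Phi(u)=\EE\tr f_u(S_u).
\]
We have $S_u\preceq tI$, and $f_u$ and $\partial_uf_u$ are uniformly bounded on $(-\infty,t]$. We may therefore differentiate:
\[
\Phi'(u)=\sum_i\Delta_i-v\,\EE\tr\cL f_u(S_u),\qquad
\Delta_i=\EE\tr f_u(S_u^{(i)}+X_i)-\EE\tr f_u(S_u^{(i)}).
\]
Apply Lemma~\ref{lem:step} conditionally on $H=S_u^{(i)}$, and average (a) and (b) with weights $1-u$ and $u$. These are the probabilities of $\delta_i=0$ and $\delta_i=1$, so
\[
\Delta_i\le\tr\big(\EE X_i^2\cdot\EE\cL f_u(S_u)\big).
\]
The second factor does not depend on $i$. Summing over $i$, and using $V\preceq vI$ and (F3), we obtain
\[
\Phi'(u)\le-\tr\big((vI-V)\,\EE\cL f_u(S_u)\big)\le-(nv-\tr V)\,\cL f_u(0)=\Big(n-\frac{\tr V}{v}\Big)\partial_uf_u(0).
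\]
Now $\Phi(0)=nf_0(0)$, $\Phi(1)=\EE\tr f(S)$ and $f_1=f$. Integration over $[0,1]$ gives
\[
\EE\tr f(S)-nf(0)\le\frac{\tr V}{v}\big(f_0(0)-f(0)\big).
\]
Since $f_0(0)=\EE f(N-v)\ge f(0)$ and $\tr V\le dv$, the theorem follows.
\end{proof}

\subsection*{Proof of Corollary~\ref{cor:tail}}

The passage from cubes to tails follows Pinelis~\cite{Pin98}. We may use only $c\ge0$, because for $c<0$ the term $\tr(f(0)I)$ would bring the dimension back.

\begin{lemma}\label{lem:tail}
Let $K$ be a Poisson or non-constant binomial variable. Let $T=K-\EE K$, $x>0$ and $k=\lceil\EE K+x\rceil$, and assume $\Prob{K\ge k}>0$. Define $\theta>0$, $q$ and $U$ by
\[
e^\theta=\frac{\Prob{K\ge k-1}}{\Prob{K\ge k}},\qquad q=\Prob{K\ge k}e^{\theta(k-\EE K-x)},\qquad U(c)=\frac{6q}{\theta^3}e^{\theta(x-c)}.
\]
\begin{enumerate}
\item[(a)] $\EE\phi(T-c)\le U(c)$ for every $c\in\RR$.
\item[(b)] Let $S_1,\dots,S_t$ be the partial sums of independent centered symmetric matrices, and let $D\ge1$. If $\EE\tr\phi(S_t-c)\le D\,U(c)$ for every $c\ge0$, then $\Prob{\max_j\lmax(S_j)\ge x}\le10Dq$.
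\end{enumerate}
\end{lemma}

\begin{proof}
The probabilities of $K$ form a log-concave sequence, and hence so do its tails. Thus $\Prob{K\ge j}\le\Prob{K\ge k}e^{-\theta(j-k)}$ for all integers $j$. It follows that $\Prob{T>y}\le qe^{-\theta(y-x)}$ for all real $y$. Integrating against $3(y-c)_+^2$ proves (a).

Define $y_0$ by $e^{\theta y_0}=qe^{\theta x}$. Then $0=\EE T\le y_0+\EE(T-y_0)_+\le y_0+1/\theta$, so $q\ge e^{-1-\theta x}$. If $\theta x\le z_0:=\log10-1$, then $10q\ge1$ and (b) is trivial. Otherwise let $z=\min\{\theta x,3\}$ and $c=x-z/\theta\ge0$. By (F1), $\tr\phi(S_j-c)$ is a non-negative submartingale. Doob's inequality bounds the probability in (b) by $DU(c)/(x-c)^3=6Dq\,e^z/z^3$. The function $e^z/z^3$ decreases on $(0,3]$, and $6e^{z_0}/z_0^3<9.99$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
For $K=N$ we have $q=Q_v(v+x)$. So the first inequality follows from Theorem~\ref{thm:poisson} and Lemma~\ref{lem:tail}.

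For $y\ge v$ let $\Psi(y)=\inf_{\lambda\ge0}\EE e^{\lambda(N-y)}=e^{-v}(ev/y)^y$. This function is log-concave, and $\Psi(v+x)=e^{-vh(x/v)}$. Markov's inequality at the integers gives $Q_v(y)\le\EE e^{\lambda(N-y)}$ for all real $y$, so $Q_v(v+x)\le\Psi(v+x)$. This settles the case $x<1$, in which $\sqrt{v+x}\ge x$.

Let $x\ge1$ and $k=\lceil v+x\rceil$. For $j\in\{k-1,k\}$ we have $j+1-v\ge x$ and $1\le j\le2(v+x)$. A geometric series and Stirling's formula give
\[
\Prob{N\ge j}\le\frac{j+1}{j+1-v}\,\Prob{N=j}\le\frac{2j}{x}\cdot\frac{\Psi(j)}{\sqrt{2\pi j}}\le1.2\,\frac{\sqrt{v+x}}{x}\,\Psi(j).
\]
Interpolate between $k-1$ and $k$, using the log-concavity of $\Psi$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:lowrank}}

Let $p=1/\gamma\le1/5$ and $d=\max\{1,\tr\EE M\}$. Under the rank assumption, $d\le r\gamma$. For part (i) we replace $M$ by $M/\gamma$, so that
\[
0\preceq M\preceq I,\qquad\mu:=\EE M\preceq pI,\qquad\tau:=\tr\mu\le dp.
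\]
Let $X$ be either $M-\mu$ or $\mu-M$, and put $s=p(1-p)$. Then $X\preceq I$, and $V:=\EE X^2\preceq\mu-\mu^2$. In particular $V\preceq sI$ and $\tr V\le\tau$. For $0\le m\le p$ define
\[
\cP_mf(w)=(1-m)f(w-m)+mf(w+1-m),\qquad\cP=\cP_p,\qquad g=\cP\phi-\phi .
\]
If $\xi$ is a centered Bernoulli$(p)$ variable, then $g(w)=\EE\,\xi^2\int_0^1(1-u)\phi''(w+u\xi)\,du$. Hence $g$ is convex and
\begin{equation}\label{eq:g}
3s(w-p)_+\le g(w)\le3s(w+1)_+ .
\end{equation}
The inequality $\cP_m\phi\le\cP\phi$ fails at some points. The next lemma shows that a small multiple of a translate of $\phi$ repairs it.

\begin{lemma}\label{lem:scalar}
Let $0\le m\le p$, $c\in\RR$ and $f(w)=\sum_{i=0}^J10^{-i}\phi(w-c+i)$. Then $\cP_mf\le\cP f+10^{-J}m$.
\end{lemma}

\begin{proof}
Let $\psi_m(w)=\partial_m\cP_m\phi(w)$ and $a=w+1-m$. Direct computation gives
\[
\psi_m(w)=\begin{cases}0,&a\le0,\\ a^3-3ma^2,&0\le a\le1,\\ 1-3m+3(1-2m)(a-1),&a\ge1.\end{cases}
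\]
If $w\le-1$ then $a\le0$, and if $w\ge0$ then $a\ge1-m\ge3m$. So $\psi_m(w)\ge0$ for $w\notin(-1,0)$. If $\psi_m(w)<0$, then $0<a<1$, and in that case $\psi_m(w)\ge-4m^3\ge-0.032$ and $\psi_m(w+1)\ge1-3m\ge0.4$. Thus $\psi_m(w)+\psi_m(w+1)/10\ge0$ for $w\in(-1,0)$.

Let $E=\cP_m\phi-\cP\phi=-\int_m^p\psi_{m'}\,dm'$. We conclude that $E(w)\le0$ outside $(-1,0)$, and that $E(w)+E(w+1)/10\le0$ inside it. Inside it we also have $E(w)\le\cP_m\phi(w)\le m$. In the sum $\sum_{i=0}^J10^{-i}E(w-c+i)$, at most one argument lies in $(-1,0)$. If its index is less than $J$, then that term and the next have a non-positive sum. If its index is $J$, then the term is at most $10^{-J}m$.
\end{proof}

We can now exchange one matrix summand for one Bernoulli variable. Write $\phi_b(w)=\phi(w-b)$ and $F_c=\sum_{i\ge0}10^{-i}\phi_{c-i}$.

\begin{lemma}\label{lem:exchange}
Let $H$ be a bounded, centered random symmetric matrix, independent of $X$. Define the linear functional
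\[
\mathcal E(f)=\EE\tr\big(f(H+X)-f(0)I\big)-\EE\tr\big(\cP f(H)-\cP f(0)I\big).
\]
Then $\mathcal E(F_c)\le1375\,d\,\big(\cP F_c(0)-F_c(0)\big)$ for every $c\in\RR$.
\end{lemma}

\begin{proof}
Put $\Gamma=\cP F_c(0)-F_c(0)=\sum_{i\ge0}10^{-i}g(i-c)$. We split the terms $\phi_b$ of $F_c$, where $b=c-i$, into two groups.

\emph{Terms with $b<1$.} By \eqref{eq:Lphi} and \eqref{eq:g}, $\cL\phi(w)\le3w_++1\le g(w)/s+2$. By (F3), the matrix $W=\EE g(H-b)-g(-b)I$ is positive semi-definite. Lemma~\ref{lem:step}~(a) and \eqref{eq:g} give
\begin{align*}
\mathcal E(\phi_b)&=\EE\tr\big(\phi_b(H+X)-\phi_b(H)\big)-\tr W\\
&\le\tr\big((V/s-I)W\big)+\big(g(-b)/s+2\big)\tr V\ \le\ (5-3b)\tau\ \le\ \frac\tau s\,g(2-b).
\end{align*}
Since $g(2-b)=g(i+2-c)$, these terms contribute at most $100(\tau/s)\Gamma$ in total.

\emph{Terms with $b\ge1$.} These exist only if $c\ge1$. Their sum is the function $f$ of Lemma~\ref{lem:scalar}, with $J=\lfloor c\rfloor-1$, and $f(0)=\cP f(0)=0$. We claim that for every fixed $H$,
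\begin{equation}\label{eq:high}
\EE\tr f(H+X)\le\tr\cP f(H)+10^{-J}\tau .
\end{equation}

Suppose first that $X=M-\mu$. Let $(u_j)$ be an orthonormal eigenbasis of $H-\mu$, with eigenvalues $\lambda_j$. Put $m_j=u_j^\top\mu u_j\in[0,p]$ and $w_j=u_j^\top Hu_j=\lambda_j+m_j$. For $0\le x\le1$ we have $f(\lambda+x)\le(1-x)f(\lambda)+xf(\lambda+1)$. Lemma~\ref{lem:KM}, which extends to $f$ by translation and summation, and Lemma~\ref{lem:scalar} give
\[
\EE\tr f\big((H-\mu)+M\big)\le\sum_j\cP_{m_j}f(w_j)\le\sum_j\cP f(w_j)+10^{-J}\tau .
\]
Since $\cP f$ is convex, \eqref{eq:high} follows from (F2).

Suppose next that $X=\mu-M$, so that $X\preceq pI\preceq(1-p)I$. Let $a_0(w)+a_1(w)x+a_2(w)x^2$ be the quadratic in $x$ that equals $f(w+x)$ at $x=1-p$ and is tangent to it at $x=-p$. The difference between $f(w+x)$ and this quadratic is $(x+p)^2(x-1+p)$ times a third divided difference of $f$. As $f''$ is non-negative and non-decreasing, the quadratic is an upper bound for $x\le1-p$, and $a_2\ge0$. Also $a_0+sa_2=\cP f$. By Lemma~\ref{lem:KM},
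\[
\EE\tr f(H+X)\le\tr a_0(H)+\tr\big(Va_2(H)\big)\le\tr\cP f(H).
\]
So \eqref{eq:high} holds in this case too.

By \eqref{eq:high}, $\mathcal E(f)\le10^{-J}\tau$. Since $J+3-c>1$, \eqref{eq:g} gives $g(J+3-c)\ge s$, and hence $\mathcal E(f)\le1000(\tau/s)\Gamma$. Add the two groups and use $\tau/s\le d/(1-p)\le5d/4$.
\end{proof}

\paragraph{Part (i):} Let $S_j$ be the sum of the first $j$ of $t$ independent copies of $X$. Let $K\sim\Bin(t,p)$ and $T=K-tp$. Each $\cP^jF_c$ is a convex combination of functions $F_{c'}$, so Lemma~\ref{lem:exchange} applies to it, with $H=S_{t-j-1}$. Both sides telescope when we sum over $j=0,\dots,t-1$, and we obtain
\[
\EE\tr\big(F_c(S_t)-F_c(0)I\big)\le1375\,d\,\big(\EE F_c(T)-F_c(0)\big).
\]
By (F3), every term of $F_c$ contributes a non-negative amount to the left side. For $c\ge0$ we keep only the first term:
\begin{equation}\label{eq:binom}
\EE\tr\phi(S_t-c)\le1375\,d\sum_{i\ge0}10^{-i}\,\EE\phi(T-c+i).
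\end{equation}
We apply Lemma~\ref{lem:tail} with $x=\eps tp$, for which $\Prob{K\ge k}=\beta(t,\gamma,\eps)$. Since $tp\ge1$, we have $k\le2tp+1\le3tp<t$, and so
\[
e^\theta\le1+\frac{\Prob{K=k-1}}{\Prob{K=k}}=1+\frac{k(1-p)}{(t-k+1)p}\le1+\frac{3(1-p)}{1-2p}\le5 .
\]
Hence $q\le5\beta$. By Lemma~\ref{lem:tail}~(a), the sum in \eqref{eq:binom} is at most $U(c)\sum_i2^{-i}=2U(c)$. Lemma~\ref{lem:tail}~(b), with $D=2750d$, now gives $\Prob{\lmax(S_t)\ge\eps tp}\le137500\,d\beta$. Adding the bounds for the two choices of $X$ proves (i).

\paragraph{Part (ii):} Let $M$ be block diagonal, with $r$ independent blocks of size $\lfloor\gamma\rfloor$. Each block equals $\gamma e_je_j^\top$ with probability $1/\gamma$ for each $j\le\lfloor\gamma\rfloor$, and is zero with the remaining probability. Then $\EE M=I$, $\norm M\le\gamma$ and $\rank M\le r$.

Let $G$ count the diagonal entries of $\frac1t\sum_iM_i$ that are at least $1+\eps$. Then $\EE G=r\lfloor\gamma\rfloor\beta\ge\frac45r\gamma\beta$. Entries in different blocks are independent. Within a block, given that one index was drawn $b$ times, the count of another index is $\Bin(t-b,p/(1-p))$, which is stochastically decreasing in $b$. So the indicators that make up $G$ have non-positive covariances, and $\EE G^2\le\EE G+(\EE G)^2$. By the Cauchy--Schwarz inequality,
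\[
\Prob{G\ge1}\ge\frac{(\EE G)^2}{\EE G^2}\ge\frac{\EE G}{1+\EE G}\ge\frac25\min\{1,r\gamma\beta\}.
\]
This proves Theorem~\ref{thm:lowrank}. \qed

\subsection*{The Limits of Theorem~\ref{thm:poisson}}

For diagonal summands, the scalar theorem of Bentkus gives more than Theorem~\ref{thm:poisson}. The cube may be replaced by a square, and each eigenvalue of $V$ may be given its own Poisson variable. Neither improvement holds for general matrices.

\begin{proposition}\label{prop:limits}
\leavevmode
\begin{enumerate}
\item[(a)] For every $0<\alpha<3$, Theorem~\ref{thm:poisson} is false with $(w-c)_+^\alpha$ in place of $(w-c)_+^3$.
\item[(b)] Let $v_j$ be the eigenvalues of $V$, and let $N_j$ be Poisson with mean $v_j$. Then \eqref{eq:hyp} does not imply $\EE\tr\phi(S)\le\sum_j\EE\phi(N_j-v_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Integration over $c$ raises the exponent, so we may assume $2<\alpha<3$. Let $P_1,\dots,P_4$ be the projections of $\RR^2$ onto the lines spanned by $e_1$, $e_2$ and $e_1\pm e_2$. Let $S=\sum_j(K_j-\frac12)P_j$, where the $K_j$ are independent Poisson variables of mean $\frac12$. This is a limit in distribution of sums that satisfy \eqref{eq:hyp} with $v=1$ and $d=n=2$. By Fatou's lemma, the modified theorem would give $\EE\tr f(S)\le2\EE f(T)$, where $T=N-1$ and $f(w)=(w+R)_+^\alpha$.

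For $k\le3$ we have $\EE\tr S^k=2\EE T^k$, whereas
\[
\EE\tr S^4=2+4+\frac14\sum_{i,j}\tr(P_iP_jP_iP_j)=\frac{15}2,\qquad2\EE T^4=8 .
\]
Since $S\succeq-I$ and $T\ge-1$, Taylor's formula gives, as $R\to\infty$,
\[
\EE\tr f(S)-2\EE f(T)=-\frac12\binom\alpha4R^{\alpha-4}+O(R^{\alpha-5}).
\]
This is positive for large $R$, because $\binom\alpha4<0$.

(b) For $i=1,\dots,t$ let $X_i=\pm(e_0e_i^\top+e_ie_0^\top)$, with independent fair signs. The non-zero eigenvalues of $S$ are $\pm\sqrt t$, so $\tr\phi(S)=t^{3/2}$. Here $V=\mathrm{diag}(t,1,\dots,1)$. By the central limit theorem, the proposed bound equals $(\sqrt{2/\pi}+o(1))\,t^{3/2}+O(t)$, which is smaller for large $t$.
\end{proof}

\end{document}
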